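\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\bd}{\mathbf}
\newcommand{\bZ}{\mathbf{Z}}
\def\Var{\mathrm{Var}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand\eop{\hfill$\blacksquare$}

\begin{document}

\title{A Short Proof of the Limit Laws for Two-by-Two Principal Minors of
Deformed Gaussian Orthogonal Ensembles and Wishart Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Take the largest eigenvalue of each two-by-two principal minor of a
$p\times p$ deformed Gaussian orthogonal ensemble, or of a Wishart matrix with
sample size $n$. Jiang and Qi found the limiting distribution of the maximum of
these eigenvalues. We give a short, self-contained proof of both of their
theorems. Each pair of indices is charged to the index with the larger diagonal
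entry. An elementary inequality then makes the indices independent, and one
Gaussian integral covers every value of the diagonal variance. The proof shows
that the limit which was regarded as a new distribution is a translate of the
Gumbel distribution. For Wishart matrices, under the same moment assumption, it
relaxes the restriction $p=o(n^{1/7})$ to $p(\ln p)^6=o(n^{1/2})$.
\end{abstract}

\section{Introduction}

Questions in compressed sensing and sparse estimation led Cai {\it et al.}~\cite{CJL}
to study how large an eigenvalue of a principal minor of a random matrix can be.
We begin with the two models involved.

Let $\bd X=(x_{ij})_{n\times p}$ have i.i.d.\ entries with mean $0$ and variance $1$,
and let $\bd W=\bd X^T\bd X$ be the associated Wishart matrix. For a symmetric
matrix $\bd M$, write $\bd M_S$ for the principal minor indexed by $S$ and
$\lambda_1(\bd M_S)$ for its largest eigenvalue. Put
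\[
T_{n,p,m}=\max_{|S|=m}\lambda_1(\bd W_S).
\]
The Gaussian counterpart of $(\bd W-n\bd I)/\sqrt n$ is the deformed Gaussian
orthogonal ensemble (GOE) with parameter $\xi\ge0$. This is the symmetric matrix
$\bZ=(z_{ij})_{p\times p}$ whose entries on and above the diagonal are independent,
with $z_{ii}\sim N(0,\xi)$ and $z_{ij}\sim N(0,1)$ for $i<j$. The two matrices have
the same covariances when $\xi=\Var(x_{11}^2)$. Put
\[
\tilde T_{p,m}=\max_{|S|=m}\lambda_1(\bZ_S).
\]

The first-order behavior of these maxima was obtained in \cite{CJL} for Gaussian
$x_{11}$ and for $\xi\le2$. Dong {\it et al.}~\cite{DJPY} recently determined that
of $\tilde T_{p,m}$ for all $\xi>0$. As for fluctuations, Feng {\it et al.}~\cite{FTWY}
proved a Gumbel limit for $\xi=2$ and every fixed $m$. Jiang and Qi~\cite{JQ}
treated $m=2$ for every $\xi\ge 0$ and for both models. Their limit is the Gumbel
distribution if $\xi\le2$. If $\xi>2$, it is given by a double integral, which is
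described in \cite{JQ} as a new distribution and cited in \cite{DJPY} as a possible
failure of the Gumbel law.

This paper gives a simpler proof of the two theorems of \cite{JQ}. The original
argument for the deformed GOE rests on eight lemmas. It applies the Stein--Poisson
approximation, conditions on the largest diagonal entry, takes the H\'ajek
projection of a $U$-statistic, and, for $\xi>2$, computes and sums the moments of
all orders of that projection. The Wishart case is then deduced from Rai\v c's
Berry--Esseen theorem for convex sets \cite{Raic}. Our proof has two short lemmas
and needs none of these steps. Beyond textbook probability, it uses only the
standard estimates of the normal tail. It also shows that the limit is of Gumbel
type for every $\xi$, and it allows a larger dimension in the Wishart case.

The results are stated in Section~\ref{results}, where we also explain the method
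and its sources. They are proved in Section~\ref{proofs}. The two lemmas used
there are proved in Section~\ref{lemmas}.

\section{Main results}\label{results}

We keep the normalization of \cite{JQ}. Let $\alpha_p=\sqrt{2\ln p}$ and
$\beta_p=\alpha_p-\alpha_p^{-1}\ln(\sqrt{2\pi}\alpha_p)$. For $\xi>2$, let
$\eta=(2+\sqrt\xi)/(\xi+\sqrt\xi)$, which lies in $(0,1)$. Define
\[
A_{p,\xi}=\begin{cases}
2\alpha_p/\sqrt{2+\xi}, & 0\le\xi\le2;\\
\eta\alpha_p, & \xi>2,
\end{cases}
\]
\[
B_{p,\xi}=\begin{cases}
\sqrt{2+\xi}\,\big[\alpha_p-\frac1{2\alpha_p}\ln\big(\sqrt{2\pi(2-\xi)}\,\alpha_p\big)\big], & 0\le\xi<2;\\[3pt]
2\alpha_p-\frac1{\alpha_p}\ln\frac{\sqrt2\pi}{\arcsin(\sqrt2-1)}, & \xi=2;\\[3pt]
\frac{\xi+2\sqrt\xi+2}{2+\sqrt\xi}\beta_p-\frac1{\alpha_p}\ln\frac{\sqrt{1+\sqrt\xi}}{2+\sqrt\xi}, & \xi>2.
\end{cases}
\]
Write $\Lambda(z)=\exp(-e^{-z})$ and $\lambda(z)=\exp(-z-e^{-z})$ for the Gumbel
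distribution function and its density.

\begin{theorem}\label{goe}
Let $\xi\ge0$. As $p\to\infty$, $A_{p,\xi}(\tilde T_{p,2}-B_{p,\xi})$ converges
weakly to the distribution function $G_\xi$, where $G_\xi=\Lambda$ for $\xi\le2$ and
\begin{equation}\label{closed}
G_\xi(z)=\exp\big(-\Gamma(1-\eta)e^{-z}\big)
\end{equation}
for $\xi>2$. In the latter case we also have
\begin{equation}\label{integral}
G_\xi(z)=\int_{-\infty}^\infty\exp\Big(-e^{(y-z)/\eta}
-\eta e^{-z}\int_0^{e^{(y-z)/\eta}}u^{-1-\eta}(1-e^{-u})\,du\Big)\lambda(y)\,dy.
\end{equation}
\end{theorem}

With $G_\xi$ in the form \eqref{integral}, this is Theorem 2.1 of \cite{JQ}, whose
authors ask for an interpretation of the integral. By \eqref{closed}, it is the
Gumbel distribution translated by $\ln\Gamma(1-\eta)$.

Here is the idea of the proof. Call a pair $\{i,j\}$ an exceedance if
$\lambda_1(\bZ_{\{i,j\}})$ is above the level under consideration. For $\xi>2$,
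exceedances cluster around the largest diagonal entries, so their number is not a
convenient quantity. We charge each exceedance to the index with the larger
diagonal entry, and count the indices that are charged. Lemma~\ref{decouple} says
that, for the probability that no index is charged, the indices may be treated as
independent. This is true for every $\xi$, and what remains is a one-dimensional
integral.

Conditioning on the diagonal, truncating it at $\sqrt\xi\alpha_p$, and completing
the square in the normal tail are taken from \cite{JQ}. In particular,
Lemma~\ref{row} is a one-sided variant of their Lemma 3.5. Related truncations
appear in \cite{FTWY,HJPQ}. Counting one representative of each cluster is the
familiar declumping device of Poisson approximation, and the treatment of
overlapping pairs in Lemma~\ref{decouple} is modeled on the Chen--Stein method
\cite{AGG}. The simplification comes from orienting the pairs. After that, the
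error term is bounded by monotonicity alone; see \eqref{key}.

We turn to the Wishart matrix.

\begin{theorem}\label{wishart}
Suppose $E(x_{11}^6)<\infty$, and let $\xi=\Var(x_{11}^2)$. If $p=p_n\to\infty$ and
$p(\ln p)^6=o(n^{1/2})$, then
\[
A_{p,\xi}\Big(\frac{T_{n,p,2}-n}{\sqrt n}-B_{p,\xi}\Big)
\]
converges weakly to $G_\xi$ as $n\to\infty$.
\end{theorem}

This contains Theorem 2.2 of \cite{JQ}, which assumes $p=o(n^{1/7})$. The proof
applies Lindeberg's replacement method to a smoothed maximum, a technique used by
Chatterjee~\cite{Chat} and developed for maxima of sums by Chernozhukov
{\it et al.}~\cite{CCK}. We do not know whether the limit remains of Gumbel type
when $m\ge3$ and $\xi>2$.

\section{The proofs of main results}\label{proofs}

Let $\phi$ and $\Phi$ be the standard normal density and distribution function,
and let $\bar\Phi=1-\Phi$. We write $f_p\sim g_p$ if $f_p/g_p\to1$. We will use
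\begin{equation}\label{mills}
\bar\Phi(u)\le\min\big\{\phi(u)/u,\ \tfrac12e^{-u^2/2}\big\}\quad(u>0),
\qquad \bar\Phi(u)\sim\phi(u)/u\quad(u\to\infty).
\end{equation}
Throughout, $p$ is large, and $C$ denotes constants that do not depend on $n$ or $p$.

\subsection{Proof of Theorem~\ref{goe}}

Fix $z\in\mathbb R$. Write $\alpha=\alpha_p$, $\beta=\beta_p$, $s=\sqrt\xi$ and
$t=B_{p,\xi}+z/A_{p,\xi}$. Then $t/\alpha\to r$, where
\[
r=\sqrt{2+\xi}\quad(\xi\le2),\qquad r=s+\frac2{2+s}\quad(\xi>2).
\]
In both cases $s<r$ and $sr<2+\xi$. Hence, for some constant $\delta>0$,
\begin{equation}\label{delta}
t-s\alpha\ge\delta\alpha\qquad\mbox{and}\qquad x_0:=\frac{st}{2+\xi}\le(1-\delta)\alpha.
\end{equation}

Write $z_{ii}=s\zeta_i$, where the $\zeta_i$ are i.i.d.\ $N(0,1)$ and independent
of the off-diagonal entries. If $\xi=0$, they are auxiliary variables. When
$\zeta_i,\zeta_j\le\alpha$, the matrix $t\bd I-\bZ_{\{i,j\}}$ has a positive
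diagonal, so $\lambda_1(\bZ_{\{i,j\}})>t$ exactly when its determinant is negative.
Given the $\zeta_i$, this has probability $q(\zeta_i,\zeta_j)$, where
\[
q(x,y)=2\bar\Phi\big(\sqrt{(t-sx)(t-sy)}\,\big),\qquad x,y\le\alpha.
\]
The function $q$ is symmetric and nondecreasing in each variable. By \eqref{mills}
and \eqref{delta}, it is at most $\varepsilon:=p^{-\delta^2}$. Now orient the
pairs: let $f(x,y)=q(x,y)$ if $y<x\le\alpha$, and $f(x,y)=0$ otherwise. Define
\[
h(x)=Ef(x,\zeta_2),\qquad \mu_p=p^2Eh(\zeta_1),\qquad
\nu_p=pE\big[1-(1-h(\zeta_1))^{p-1}\big].
\]
The proofs of the next two lemmas are given in Section~\ref{lemmas}.

\begin{lemma}\label{decouple} We have
\[
\Big|E\prod_{i\ne j}\big(1-f(\zeta_i,\zeta_j)\big)-\Big(1-\frac{\nu_p}p\Big)^p\Big|
\le6\sqrt{\varepsilon\mu_p^3}.
\]
\end{lemma}

To describe $h(x)$ for $x\le\alpha$, put $v=x-x_0$, $\rho=1+\xi/2$, and
\[
a=t-sx=\frac t\rho-sv,\qquad b=t-\frac{\xi a}2=\frac t\rho+\frac{\xi sv}2,\qquad
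Q(x,t)=\frac{at}2-\frac{\xi a^2}8,
\]
\[
N_p=\frac{p^2}\pi e^{-t^2/(2+\xi)},\qquad R(v)=e^{(\xi^2-4)v^2/8}\,\Phi(\rho v).
\]

\begin{lemma}\label{row}
(i). For all $x\le\alpha$, $p^2h(x)\phi(x)\le C\alpha^{-1}N_pR(v)$. Also,
$R(v)\le e^{-v^2}$ for $v\le0$.\\
(ii). Fix $K>0$. Uniformly over $x_0-K\le x\le\alpha$,
\[
h(x)\sim\sqrt{\frac2{\pi ab}}\;e^{-Q(x,t)}\,\Phi(\rho v)
\qquad\mbox{and}\qquad p^2h(x)\phi(x)\sim\frac{N_pR(v)}{\sqrt{ab}}.
\]
\end{lemma}

On the event $\{\max_i\zeta_i\le\alpha\}$, the product in Lemma~\ref{decouple} is
almost surely $P(\tilde T_{p,2}\le t\mid\zeta_1,\ldots,\zeta_p)$, because the
off-diagonal entries are independent. The complement of this event has probability
at most $p\bar\Phi(\alpha)\le1/\alpha$. Therefore
\begin{equation}\label{reduction}
\Big|P(\tilde T_{p,2}\le t)-\Big(1-\frac{\nu_p}p\Big)^p\Big|
\le\frac1\alpha+6p^{-\delta^2/2}\mu_p^{3/2}.
\end{equation}
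So it is enough to show that $\mu_p$ is bounded by a power of $\alpha$ and that
$\nu_p\to-\ln G_\xi(z)$.

\medskip

{\it The case $0\le\xi\le2$}. We first show that $\mu_p\to e^{-z}$.

Suppose $\xi<2$. The definition of $t$ gives
$N_p\sim\sqrt{2(2-\xi)/\pi}\,\alpha e^{-z}$. For fixed $v$, we have
$a\sim b\sim2\alpha/\sqrt{2+\xi}$. Since $R$ is integrable and
$\alpha-x_0\to\infty$, Lemma~\ref{row} and dominated convergence yield
\[
\mu_p\to e^{-z}\sqrt{\frac{4-\xi^2}{2\pi}}\int_{-\infty}^\infty R(v)\,dv
=e^{-z}\sqrt{\frac{4-\xi^2}{2\pi}}\cdot\frac12\int_{-\infty}^\infty e^{-(4-\xi^2)v^2/8}\,dv
=e^{-z},
\]
where we used $\Phi(\rho v)+\Phi(-\rho v)=1$.

Suppose $\xi=2$. Then $N_p\to\sqrt2e^{-z}/\arcsin(\sqrt2-1)$ and
$(\alpha-x_0)/\alpha\to1-1/\sqrt2$. By Lemma~\ref{row}(i), the range $v\le0$
contributes $O(1/\alpha)$ to $\mu_p$. For $v=\alpha w$ with $0<w<1-1/\sqrt2$, we
have $R(v)\to1$ and $ab\sim\alpha^2(1-2w^2)$. By Lemma~\ref{row} and bounded
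convergence,
\[
\mu_p\to\frac{\sqrt2e^{-z}}{\arcsin(\sqrt2-1)}\int_0^{1-1/\sqrt2}\frac{dw}{\sqrt{1-2w^2}}=e^{-z}.
\]

Next, $h$ attains its maximum at $\alpha$, and $p\phi(\alpha)=1/\sqrt{2\pi}$. So
Lemma~\ref{row}(i) gives
\[
\sup_xph(x)\le C\alpha^{-1}N_pR(\alpha-x_0)\to0.
\]
Indeed, $R(\alpha-x_0)\to0$ if $\xi<2$, while $N_p$ and $R$ are bounded if $\xi=2$.
It follows that $1-(1-h)^{p-1}=[1+o(1)]ph$ uniformly. Hence
$\nu_p\sim\mu_p\to e^{-z}$, as required.

\medskip

{\it The case $\xi>2$}. Put $\theta=\sqrt{1+s}/(2+s)$, so that
$t=r\beta+(z/\eta-\ln\theta)/\alpha$. Regard $a$ and $b$ as linear forms and $Q$
as a quadratic form in $(x,t)$. At the point $(1,r)$,
\[
a=\frac2{2+s},\qquad b=\frac{2(1+s)}{2+s},\qquad\sqrt{ab}=2\theta,
\]
\[
Q=\frac{a(r+b)}4=\frac12,\qquad
\frac{\partial Q}{\partial x}=-\frac{sb}2=-\frac1\eta,\qquad
\frac{\partial Q}{\partial t}=\frac{a+b}2=1.
\]
Let $x=\beta+y/\alpha$ with $-\sqrt\alpha\le y\le y_p:=\ln(\sqrt{2\pi}\alpha)$. The
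upper end corresponds to $x=\alpha$. Uniformly in this range, $v\to\infty$,
$\sqrt{ab}\sim2\theta\alpha$, and
\[
\frac{x^2}2=\frac{\beta^2}2+y+o(1),\qquad
Q(x,t)=\frac{\beta^2}2+\frac{z-y}\eta-\ln\theta+o(1).
\]
Since $p\phi(\beta)\sim\alpha$, Lemma~\ref{row}(ii) shows that, uniformly,
\begin{equation}\label{window}
p\phi(x)/\alpha\sim e^{-y}\qquad\mbox{and}\qquad ph(x)\sim\tau(y):=e^{(y-z)/\eta}.
\end{equation}

The values of $x$ below $x_1:=\beta-\alpha^{-1/2}$ are negligible. To see this,
note that $R$ increases on $[0,\infty)$ and $R(0)=1/2$. With $v_1=x_1-x_0$, we thus
have $\int_{-\infty}^{v_1}R(v)\,dv\le2\alpha R(v_1)$. Applying Lemma~\ref{row}(i),
then Lemma~\ref{row}(ii) and \eqref{window} at $x_1$, we get
\[
p^2\int_{-\infty}^{x_1}h(x)\phi(x)\,dx\le CN_pR(v_1)\le C\alpha p^2h(x_1)\phi(x_1)
\le C\alpha^2e^{-(1/\eta-1)\sqrt\alpha}\to0.
\]
Together with \eqref{window}, this gives
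$\mu_p=O(e^{(1/\eta-1)y_p})=O(\alpha^{1/\eta-1})$. Moreover,
$1-(1-h)^{p-1}\le\min\{1,ph\}$, and $\min\{1,\tau(y)\}e^{-y}$ is integrable because
$\eta<1$. By dominated convergence and an integration by parts,
\begin{equation}\label{gamma}
\nu_p\to\int_{-\infty}^\infty(1-e^{-\tau(y)})e^{-y}\,dy
=\eta e^{-z}\int_0^\infty u^{-1-\eta}(1-e^{-u})\,du=\Gamma(1-\eta)e^{-z}.
\end{equation}
This proves the convergence to \eqref{closed}.

It remains to verify \eqref{integral}. Let
\[
\Psi(y)=e^{-y}+\eta e^{-z}\int_0^{\tau(y)}u^{-1-\eta}(1-e^{-u})\,du.
\]
Since $e^{-z}\tau(y)^{-\eta}=e^{-y}$, we have $\Psi'(y)=-e^{-y-\tau(y)}$. So the
integrand in \eqref{integral} is the derivative of $e^{-\Psi(y)}$. Finally,
$\Psi(-\infty)=\infty$, and $\Psi(\infty)=\Gamma(1-\eta)e^{-z}$ by \eqref{gamma}.
The two formulas for $G_\xi$ therefore agree. \eop

\subsection{Proof of Theorem~\ref{wishart}}

For a symmetric $p\times p$ matrix $\bd M$, let $L(\bd M)$ be the maximum of
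$u^T\bd Mu$ over unit vectors $u$ with at most two nonzero coordinates. Write
$\|\bd M\|_\infty$ for the largest absolute value of an entry and $\|\bd M\|_F$ for
the Frobenius norm. Put
\[
\bd S=\frac{\bd W-n\bd I}{\sqrt n}=\frac1{\sqrt n}\sum_{k=1}^n\bd Y_k,\qquad
\bd Y_k=(x_{ki}x_{kj})_{1\le i,j\le p}-\bd I.
\]
Then $L(\bd S)=(T_{n,p,2}-n)/\sqrt n$ and $L(\bZ)=\tilde T_{p,2}$. The $\bd Y_k$
are i.i.d., and their entries have the same means and covariances as those of $\bZ$.

We first smooth $L$. Let $\mathcal U$ be the set of vectors
$e_i\cos\omega+e_j\sin\omega$ with $i<j$ and $\omega\in2\pi p^{-2}\mathbb Z$, where
$e_1,\ldots,e_p$ is the standard basis. It has at most $p^4$ elements, and every
vector in the definition of $L$ is within $\pi/p^2$ of one of them. With
$\gamma=(\ln p)^2$, we therefore have
\[
F(\bd M):=\frac1\gamma\ln\sum_{u\in\mathcal U}e^{\gamma u^T\bd Mu},\qquad
|F(\bd M)-L(\bd M)|\le\frac4{\ln p}+\frac{2\pi}{p^2}\|\bd M\|_F.
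\]
Let $V$ have distribution function $\Lambda$ and be independent of everything else.
Since $E\|\bd S\|_F^2=E\|\bZ\|_F^2=O(p^2)$ and $A_{p,\xi}=O(\sqrt{\ln p})$,
\begin{equation}\label{slutsky}
A_{p,\xi}\big(F(\bd M)+V/\gamma-L(\bd M)\big)\to0\quad
\mbox{in probability, for }\bd M=\bd S\mbox{ and }\bd M=\bZ.
\end{equation}

For $t\in\mathbb R$ and a fixed matrix $\bd M$, we have
\[
\psi(\bd M):=P\big(F(\bd M)+V/\gamma\le t\big)=e^{-\Sigma(\bd M)},\qquad
\Sigma(\bd M)=\sum_{u\in\mathcal U}e^{\gamma(u^T\bd Mu-t)}.
\]
As $|u^T\bd Yu|\le2\|\bd Y\|_\infty$ on $\mathcal U$, the $k$th derivative of
$\Sigma$ in a direction $\bd Y$ is at most $(2\gamma\|\bd Y\|_\infty)^k\Sigma$ in
absolute value. So the first two derivatives of $\psi$ are bounded, and the third
is bounded in absolute value by
\[
(2\gamma\|\bd Y\|_\infty)^3(\Sigma+3\Sigma^2+\Sigma^3)e^{-\Sigma}\le C\gamma^3\|\bd Y\|_\infty^3.
\]
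Replace $\bd Y_1,\ldots,\bd Y_n$ in $\bd S$, one at a time, by independent copies
of $\bZ$. The final matrix has the law of $\bZ$. In Taylor's formula for each
replacement, the terms of order at most two have equal expectations. Thus,
uniformly in $t$,
\[
|E\psi(\bd S)-E\psi(\bZ)|\le\frac{C\gamma^3}{\sqrt n}
\big(E\|\bd Y_1\|_\infty^3+E\|\bZ\|_\infty^3\big)\le\frac{Cp(\ln p)^6}{\sqrt n}\to0.
\]
Here we used $\|\bd Y_1\|_\infty^3\le(1+\max_ix_{1i}^2)^3\le4+4\sum_ix_{1i}^6$ and
$E\|\bZ\|_\infty^3\le(\sum_{i,j}Ez_{ij}^6)^{1/2}\le Cp$.

By Theorem~\ref{goe} and \eqref{slutsky}, $A_{p,\xi}(F(\bZ)+V/\gamma-B_{p,\xi})$
converges weakly to $G_\xi$. The last display allows us to replace $\bZ$ by $\bd S$,
and a second use of \eqref{slutsky} finishes the proof. \eop

\section{Proofs of technical lemmas}\label{lemmas}

\noindent{\it Proof of Lemma~\ref{decouple}.}
Write $f_{ij}=f(\zeta_i,\zeta_j)$, $h_i=h(\zeta_i)$, $g(y)=Ef(\zeta_1,y)$ and
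$\bar h=Ef_{12}=\mu_p/p^2$. If $y<\zeta_1,\zeta_2\le\alpha$, monotonicity gives
$q(\zeta_1,y)\le q(\zeta_1,\zeta_2)=f_{12}+f_{21}$ almost surely. Hence, for every $y$,
\begin{equation}\label{key}
g(y)^2=E\big[f(\zeta_1,y)f(\zeta_2,y)\big]\le\varepsilon E(f_{12}+f_{21})=2\varepsilon\bar h.
\end{equation}
Thus $g$ and its mean $\bar h$ are both at most $g^*:=\sqrt{2\varepsilon\bar h}$.

In the product $\prod_{i\ne j}(1-f_{ij})$, replace each $f_{ij}$ by $h_i$, one
ordered pair at a time. The final product is $\prod_i(1-h_i)^{p-1}$. By
independence, its expectation is $(1-\nu_p/p)^p$. The step at $(i,j)$ changes the
expectation by
\[
\Delta=E\big[(f_{ij}-h_i)\Pi\big],\qquad
\Pi=\prod_{k\ne l,\ (k,l)\ne(i,j)}(1-d_{kl}),
\]
where each $d_{kl}$ is either $f_{kl}$ or $h_k$, and so has mean $\bar h$. Let
$\Pi_0$ be the product of the factors of $\Pi$ with $j\notin\{k,l\}$. It does not
involve $\zeta_j$, so $E[(f_{ij}-h_i)\Pi_0]=0$. Also,
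$0\le\Pi_0-\Pi\le\sum'd_{kl}$, where $\sum'$ runs over the remaining factors, of
which there are fewer than $2p$. Therefore
\[
|\Delta|\le{\sum}'E\big[(f_{ij}+h_i)d_{kl}\big].
\]
Each term is at most $2g^*\bar h$. If $d_{kl}$ does not involve $\zeta_i$,
integrating out $\zeta_i$ shows that the term equals $E[(g(\zeta_j)+\bar h)d_{kl}]$.
The only other possibility is $d_{kl}=f_{ji}$. Then $f_{ij}f_{ji}=0$, and
integrating out $\zeta_j$ shows that the term equals $E[h_ig(\zeta_i)]$. Summing
over fewer than $p^2$ steps, the total change is at most
$4p^3g^*\bar h=4\sqrt{2\varepsilon\mu_p^3}\le6\sqrt{\varepsilon\mu_p^3}$. \eop

\medskip

\noindent{\it Proof of Lemma~\ref{row}.}
For $x,y\le\alpha$, both $a$ and $t-sy$ are at least $\delta\alpha$. By
\eqref{mills}, uniformly in this range,
\[
q(x,y)\sim\sqrt{\frac2\pi}\,\frac{e^{-a(t-sy)/2}}{\sqrt{a(t-sy)}}.
\]
Substitute $y=u+sa/2$. Then $t-sy=b-su$ and
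$e^{-a(t-sy)/2}\phi(y)=e^{-Q(x,t)}\phi(u)$, and the condition $y<x$ becomes
$u<\rho v$. Hence, uniformly over $x\le\alpha$,
\[
h(x)\sim\sqrt{\frac2\pi}\,e^{-Q(x,t)}J,\qquad
J=\int_{-\infty}^{\rho v}\frac{\phi(u)\,du}{\sqrt{a(b-su)}}.
\]
Putting $x=x_0+v$ in the definition of $Q$, we find
\[
Q(x,t)+\frac{x^2}2=\frac{t^2}{2+\xi}-\frac{\xi^2-4}8v^2,
\quad\mbox{so}\quad
p^2\sqrt{\frac2\pi}\,e^{-Q(x,t)}\Phi(\rho v)\phi(x)=N_pR(v).
\]
It remains to compare $J$ with $\Phi(\rho v)$.

(i). The denominator in $J$ is at least $\delta\alpha$, so
$J\le\Phi(\rho v)/(\delta\alpha)$. This gives the first bound. For $v\le0$, we have
$\Phi(\rho v)\le e^{-\rho^2v^2/2}$, and hence $R(v)\le e^{-\rho v^2}\le e^{-v^2}$.

(ii). If $v\ge-K$, then $b>0$ for large $p$. On the range of integration,
\[
\Big|\sqrt{\frac b{b-su}}-1\Big|\le\Big|\frac b{b-su}-1\Big|\le\frac{s|u|}{\delta\alpha}.
\]
Thus $\sqrt{ab}\,J=\Phi(\rho v)+O(1/\alpha)$ uniformly. Since
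$\Phi(\rho v)\ge\Phi(-\rho K)>0$, both relations follow. \eop

\end{document}
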